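\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\epsilon}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title[Twisted states in random geometric graphs]{A short proof of the existence of twisted states in random geometric graphs in a circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Vita, Fern\'andez Bonder and Groisman proved that the Kuramoto model in a random geometric graph in the circle has, with high probability, a stable equilibrium with any prescribed winding number $q$. We give a short proof based on two observations: the phases can be taken in the same cyclic order as the nodes, and at equilibrium the same current crosses every point of the circle. No energy estimate is needed, and randomness enters through a single binomial tail bound. The proof also removes the hypothesis $n\ep_n^2\to0$ on the number of nodes $n$ and the connection radius $\ep_n$, and it gives all winding numbers $|q|\le 1/(100\ep_n)$ at once.
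\end{abstract}

\maketitle

\section{Introduction}

In a connected network of identical Kuramoto oscillators, synchrony is always stable. A network shaped like a ring can also have stable \emph{twisted states}, in which the phases wind around the circle. For a symmetric ring these states are given by a formula. For a random ring there is no formula, and the difficulty is to show that they exist.

We use the model of \cite{DFG}. Draw $n$ independent uniform points in the circle $\R/2\pi\Z$ and label them counterclockwise as $x_0,\dots,x_{n-1}$. Given $0<\ep_n\le 1$, the \emph{random geometric graph} $G$ joins two points when their geodesic distance is less than $\ep_n$. In that case we write $i\sim j$. The regime considered in \cite{DFG} is
\begin{equation}\label{condition}
n\ep_n^2\to0,\qquad \frac{n\ep_n}{\log n}\to\infty .
\end{equation}
The Kuramoto equations on $G$ are
\begin{equation}\label{eq:km}
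\frac{d}{dt}u_i=\kappa_n\sum_{j\sim i}\sin(u_j-u_i),\qquad i=0,\dots,n-1 .
\end{equation}
The constant $\kappa_n>0$, which is $\pi/(n^2\ep_n^3)$ in \cite{DFG}, only sets the unit of time. The flow conserves $\sum_i u_i$ and commutes with adding a constant to all phases. As in \cite{DFG}, stability is understood modulo these shifts, that is, within the hyperplane $\sum_i u_i=0$.

Explicit twisted states were studied by Wiley, Strogatz and Girvan \cite{WSG} in regular rings and by Medvedev and Tang \cite{MT} in Cayley graphs. Bramburger, Holzer and Williams \cite{BHW} studied their persistence in large graphs sampled from a fixed graphon. For random geometric graphs in the regime \eqref{condition}, existence was proved by De Vita, Fern\'andez Bonder and Groisman \cite{DFG}, and theirs is the only earlier proof that we know.

That proof minimizes the energy over the closure of the set of all states with winding number $q$. To keep the minimizer off the boundary, it finds the limiting energy of the state $u_i=qx_i$, using Poissonization, a covariance bound and a law of large numbers. This is compared with an energy barrier obtained by counting common neighbors, and a second barrier estimate gives asymptotic stability. The limit computation could be replaced by a cruder upper bound. The comparison with the barrier would remain, however, and that is where $n\ep_n^2\to0$ is needed. The proof given here has no trial state, no barrier and no continuum limit.

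Let $u$ be a state in which no two consecutive phases are antipodal, and let $\delta_i\in(-\pi,\pi)$ be congruent to $u_i-u_{i-1}$ modulo $2\pi$, with labels read modulo $n$. The \emph{index}, or winding number, of $u$ is the integer $(\delta_1+\dots+\delta_n)/2\pi$. We prove the following.

\begin{theorem}\label{main.thm}
Assume that $n\ep_n/\log n\to\infty$. With probability tending to one, \eqref{eq:km} has an asymptotically stable equilibrium with index $q$ for every integer $q$ such that $|q|\le 1/(100\ep_n)$.

In particular, under \eqref{condition}, every fixed $q\in\Z$ satisfies
\[
\lim_{n\to\infty}\P\big(\text{\eqref{eq:km} has an asymptotically stable equilibrium with index $q$}\big)=1 .
\]
\end{theorem}

The second assertion is \cite[Theorem 1.1]{DFG}. It follows from the first because \eqref{condition} forces $\ep_n\to0$.

The devices that we combine all have precedents. Minimization over ordered periodic sequences comes from the theory of twist maps of Birkhoff, Aubry and Mather; see Katok \cite{Katok}. That local averaging on a line preserves order is familiar from opinion dynamics \cite{BHT,Hendrickx}. Describing twisted states by a circulating current, and extending the sine monotonically, are known in the study of oscillator and power networks \cite{DCJ,JHSB}. The final stability test is classical \cite{DB} and is also used in \cite{DFG}. We do not rely on any result of these papers. The only facts quoted without proof are Chernoff's bound and the principle of linearized stability.

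Section \ref{geometry} introduces the ordered states. In Section \ref{proof.main} we find an ordered equilibrium of a truncated system (Proposition \ref{existence}) and deduce Theorem \ref{main.thm}. Section \ref{discussion} contains remarks that are not needed for the proof.

\section{Geometry of the space of ordered states}\label{geometry}

The points are almost surely distinct. Unrolling the circle turns them into an increasing real sequence $(x_i)_{i\in\Z}$ with $x_{i+n}=x_i+2\pi$. For $i\in\Z$ put
\[
\cN(i)=\{j\in\Z\colon |x_j-x_i|<\ep_n\},
\]
and write $i\sim j$ if $j\in\cN(i)\setminus\{i\}$. Since $\ep_n<\pi$, reduction modulo $n$ identifies these $j$ with the neighbors of node $i$ in $G$. The set $\cN(i)$ is an interval of integers that contains $i$ and slides to the right as $i$ increases. Thus
\begin{equation}\label{slide}
j\in\cN(i+1)\setminus\cN(i)\ \Rightarrow\ j>i,\qquad
j\in\cN(i)\setminus\cN(i+1)\ \Rightarrow\ j\le i .
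\end{equation}

For an integer $q\ge0$, the set of \emph{ordered states} with $q$ turns is
\[
M_q=\{u\in\R^{\Z}\colon u_i\le u_{i+1}\text{ and }u_{i+n}=u_i+2\pi q\text{ for all }i\}.
\]
Up to an additive constant, an element of $M_q$ is given by $n$ nonnegative increments with sum $2\pi q$. So $M_q$ modulo constants is a compact simplex.

\section{Proof of the main theorem}\label{proof.main}

Truncate the sine by setting $f(t)=\sin t$ for $|t|\le\pi/2$ and $f(t)=\operatorname{sign}t$ otherwise. The function $f$ is continuous, odd and nondecreasing, and $0\le f(t)\le t$ for $t\ge0$. For $u\in M_q$ define the $n$-periodic sequence
\[
F_i(u)=\sum_{j\in\cN(i)}f(u_j-u_i).
\]
The truncated system has an ordered equilibrium wherever the points lie.

\begin{proposition}\label{existence}
For every integer $q\ge0$ there is $u\in M_q$ with $F(u)=0$.
\end{proposition}

\begin{proof}
Let $\Phi$ be a primitive of $f$. By compactness, the function
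\[
H(u)=\sum_{i=1}^{n}\ \sum_{j>i,\ j\sim i}\Phi(u_j-u_i)
\]
has a minimizer $u$ in $M_q$. Write $F=F(u)$.

Suppose that $u_i=u_{i+1}$. Then $F_i$ and $F_{i+1}$ are sums of the same terms $f(u_j-u_i)$, over $\cN(i)$ and $\cN(i+1)$ respectively. By \eqref{slide}, passing from $F_i$ to $F_{i+1}$ adds nonnegative terms and removes nonpositive ones. Hence $F_i\le F_{i+1}$.

It follows that $u+hF\in M_q$ for all small $h>0$. By minimality, and since $f$ is odd,
\[
0\le\frac{d}{dh}H(u+hF)\Big|_{h=0}
=\sum_{i=1}^{n}\ \sum_{j>i,\ j\sim i}f(u_j-u_i)(F_j-F_i)
=-\sum_{i=1}^nF_i^2 .\qedhere
\]
\end{proof}

It remains to see that this equilibrium does not feel the truncation. The reason is that $u$ is nearly flat somewhere, so little current flows there. The current is the same everywhere, and because $u$ is ordered there are no cancellations in it. So $u$ is nearly flat everywhere.

\begin{proof}[Proof of Theorem \ref{main.thm}]
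\emph{Step 1: the graph.} Let $m=\lfloor n\ep_n/(7\pi)\rfloor$. Fix one of the sample points, before they are sorted. The number $D$ of its neighbors in the counterclockwise direction is binomial with mean $\mu=(n-1)\ep_n/(2\pi)$. Chernoff's bound \cite[Corollary 2.3]{JLR} gives
\[
\P(|D-\mu|\ge\mu/10)\le2e^{-\mu/300}.
\]
We have $m\to\infty$ and $\mu/m\to7/2$. So for large $n$, outside an event of probability at most $2ne^{-\mu/300}\to0$, every node has between $3m$ and $4m$ such neighbors. That is, for all integers $i<j$,
\begin{equation}\label{good}
j-i\le3m\quad\Longrightarrow\quad i\sim j\quad\Longrightarrow\quad j-i\le4m .
\end{equation}
From now on we assume \eqref{good}, and the argument is deterministic. The symmetry $u\mapsto-u$ of \eqref{eq:km} reverses the index, so we may suppose that $0\le q\le1/(100\ep_n)$. Take $u\in M_q$ from Proposition \ref{existence}.

\medskip
\emph{Step 2: the current.} The current through the gap between $k$ and $k+1$ is
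\[
J_k=\sum_{i\le k<j,\ i\sim j}f(u_j-u_i).
\]
Since $f$ is odd, $J_k-J_{k-1}=F_k(u)=0$. Hence $J_k=J$ does not depend on $k$.

All terms of $J_k$ are nonnegative. By \eqref{good}, the sum includes the $m^2$ pairs with $k-m<i\le k$ and $k+m\le j<k+2m$. Also by \eqref{good}, every pair in the sum is one of the $16m^2$ pairs with $k-4m<i\le k<j\le k+4m$. As $u$ and $f$ are nondecreasing and $f(t)\le t$ for $t\ge 0$,
\begin{equation}\label{sandwich}
m^2f(u_{k+m}-u_k)\ \le\ J\ \le\ 16m^2\,(u_{k+4m}-u_{k-4m})\qquad\text{for every }k .
\end{equation}
The average of $u_{k+4m}-u_{k-4m}$ over $k=1,\dots,n$ is $8m\cdot2\pi q/n$. Averaging the upper bound in \eqref{sandwich}, we get for every $k$
\[
f(u_{k+m}-u_k)\le\frac{J}{m^2}\le\frac{256\pi qm}{n}\le\frac{256}{7}\,q\ep_n<0.37<\sin\frac\pi8 .
\]
Therefore $u_{k+m}-u_k<\pi/8$ for every $k$, and \eqref{good} yields
\begin{equation}\label{acute}
0\le u_j-u_i\le u_{i+4m}-u_i<\frac\pi2\qquad\text{whenever }i<j\text{ and }i\sim j .
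\end{equation}

\medskip
\emph{Step 3: conclusion.} By \eqref{acute}, $f$ agrees with the sine on every edge, so $(u_0,\dots,u_{n-1})$ is an equilibrium of \eqref{eq:km}. We shift it to have sum zero. Consecutive nodes are adjacent, so the increments $u_i-u_{i-1}$ lie in $[0,\pi/2)$. Their sum over a period is $2\pi q$, and hence the index is $q$. Finally, the Jacobian of \eqref{eq:km} at $u$ is symmetric, with quadratic form
\[
v\longmapsto-\kappa_n\sum_{\{i,j\}\text{ edge of }G}\cos(u_j-u_i)\,(v_j-v_i)^2 .
\]
The cosines are positive by \eqref{acute} and $G$ is connected. So this form is negative definite on the hyperplane $\sum_iv_i=0$, and the equilibrium is asymptotically stable.
\end{proof}

\section{Discussion}\label{discussion}

We end with three remarks on the scope of the argument.

\subsection{Other graph models.} The positions of the points entered only through \eqref{slide} and \eqref{good}. If \eqref{good} holds with $Lm$ in place of $4m$, for some integer $L\ge4$, the same computation gives a stable equilibrium with index $q$ as soon as
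\[
\frac{4\pi L^3|q|m}{n}<\sin\frac{\pi}{2L}.
\]
This covers points drawn from any fixed density bounded away from zero and infinity. Indeed, Chernoff's bound then provides such an $m$ of order $n\ep_n$, with $L$ depending only on the density. On the other hand, the proof needs neighborhoods that slide as in \eqref{slide}. This can fail in the Boolean model with random radii discussed in \cite[Section 4.1]{DFG}. The barrier method of that paper makes no such requirement.

\subsection{Bounds for the winding number.} The range indicated in \cite[Section 4.2]{DFG} is $|q|<1/(2\sqrt n\,\ep_n)$. Theorem \ref{main.thm} enlarges it by a factor of order $\sqrt n$.

The order $1/\ep_n$ is optimal among states in which adjacent phases are at geodesic distance less than $\pi/2$. To see this, assume \eqref{good} and lift such a state, of index $q$, to a sequence with increments in $(-\pi/2,\pi/2)$. Then $|u_{k+d}-u_k|<\pi/2$ for $1\le d\le3m$, by induction on $d$: at each step this quantity is less than $\pi$, so it equals the geodesic distance between two adjacent phases. Taking $d=3m$ and summing over a period gives $6\pi m|q|<n\pi/2$. Thus $|q|<n/(12m)$, which is less than $2/\ep_n$ for large $n$.

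\subsection{Higher dimensions.} Stable twisted states in random geometric graphs in the $d$-dimensional torus are conjectured in \cite{CGHV}. Both Proposition \ref{existence} and the lower bound in \eqref{sandwich} rest on the cyclic order of the nodes, so the present argument does not address $d\ge2$.

\end{document}
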